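\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Homeo}{\mathrm{Homeo}_{+}}
\newcommand{\Diff}{\mathrm{Diff}_{+}}
\newcommand{\Aff}{\mathrm{Aff}_{+}}
\newcommand{\Fix}{\mathrm{Fix}}
\begin{document}

\begin{center} {\bf A SHORT PROOF OF THE EXTENDED H\"OLDER THEOREM} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract:} {\Small Akhmedov showed that a group of $C^{1+\epsilon}$ diffeomorphisms of the interval is solvable if its non-identity elements have a uniformly bounded number of fixed points. We give a short elementary proof. It treats all values of the bound at once, applies to arbitrary homeomorphisms, and shows that the group is metabelian.}

\vspace{1cm}

Consider a group $\Gamma$ of increasing homeomorphisms of $I=[0,1]$ in which no element other than the identity fixes more than $N$ points of $(0,1)$. For $N=0$ the group is Abelian, by H\"older's theorem. For $N=1$ it is metabelian, by a theorem of Solodov, with proofs in [B], [K] and [FF]. For general $N$, Akhmedov [A2] proved that $\Gamma$ is solvable if it lies in $\Diff^{1+\epsilon}(I)$, and metabelian if it lies in $\Diff^{2}(I)$.

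The purpose of this note is to give a direct proof of the following statement, which contains both of Akhmedov's theorems.

{\bf Theorem 0.1. (Main Theorem)} Let $N\geq 0$, and let $\Gamma\leq\Homeo(I)$ be a group whose non-identity elements each have at most $N$ fixed points in $(0,1)$. Then $\Gamma$ is metabelian. In particular, for any $\epsilon\in(0,1)$, every subgroup of $\Diff^{1+\epsilon}(I)$ with this property is solvable.

One more paragraph of argument identifies the action.

{\bf Theorem 0.2.} Suppose in addition that $\Gamma$ has no global fixed point in $(0,1)$. Then there are an injective homomorphism $\rho:\Gamma\to\Aff(\R)$ and a continuous non-decreasing surjection $\theta:(0,1)\to\R$ such that $\theta\circ\gamma=\rho(\gamma)\circ\theta$ for all $\gamma\in\Gamma$.

The proof in [A2] needs elements that are $C^0$-close to the identity. These come from the non-discreteness theorem of [A1], which in turn uses Navas's results on growth [N2]. Crossings of graphs are then counted, with separate arguments for $N=2$, $N=3$, $N=4$, $N=5$, $6\leq N\leq 8$ and $N\geq 9$. Navas [N3, Proposition 5.5] found a simpler proof for real-analytic diffeomorphisms, using local flows. Carnevale [C] proved the semi-conjugacy to an affine action for $N=2$ with no regularity assumption, and conjectured it for all $N$. Akhmedov's preprint [A3] treats the $C^1$ case, and its revised version states the semi-conjugacy for homeomorphisms and all $N$. There one passes to a proximal action, proves a non-discreteness theorem for it, and then applies the argument of [A2]. Our contribution is therefore the proof rather than the statements.

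We use no small elements, no transitivity properties and no case distinction on $N$. The only result we quote is H\"older's theorem on Archimedean groups. The main step is Proposition 2.1, which turns a chain of $n+1$ elements, each infinitesimal with respect to the next, into an element with at least $n$ fixed points.

Two of the ingredients are borrowed. The order and the relation $\ll$ below are those of [A2]. Creating a fixed point by multiplying an element by a large negative power of an infinitesimal one is the device used for $N=1$ in [FF] and [A2, Proposition 1.1], and for $N\leq 4$ in [A2, Section 2]. What we add is that this device can be iterated without losing the earlier sign changes, provided that signs are recorded on long intervals rather than at points. A related idea appears in the ``weak transitivity'' of [A4], where given points are spread apart by elements of a group of diffeomorphisms. The passage from an Abelian normal subgroup to an affine action in Section 3 is classical, cf.\ Plante [P].

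{\bf Basic Notations:} We write $e$ for the identity and $\Fix(g)$ for the set of points of $(0,1)$ fixed by $g$. In all that follows, $\Gamma$ is a subgroup of $\Homeo(I)$ such that $\Fix(g)$ is finite for every $g\in\Gamma\setminus\{e\}$. The graphs of two distinct elements of $\Gamma$ then meet only finitely often, so the rule
$$g<f \quad\Longleftrightarrow\quad g(x)<f(x)\ \text{ for all } x<1 \text{ close enough to } 1$$
defines a total order on $\Gamma$. This order is invariant under left and right multiplication, because elements of $\Gamma$ are increasing homeomorphisms fixing $1$. In particular, inequalities can be multiplied and conjugated. We call $g$ {\em positive} if $g>e$. For positive $f$ and $g$, we write $g\ll f$, and call $g$ {\em infinitesimal} with respect to $f$, if $g^m<f$ for all $m\geq 1$.

\vspace{1cm}

\begin{center} {\bf 1. Preliminary Results} \end{center}

A group with a bi-invariant total order is {\em Archimedean} if for any positive elements $g,h$ there is $m\geq 1$ with $h<g^m$.

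{\bf Theorem 1.1.} (H\"older [H]; see [N1, Section 2.2.4]) Every Archimedean group admits an injective order-preserving homomorphism into $(\R,+)$.

We also need two standard observations.

{\bf Lemma 1.2.} An order-preserving automorphism $\sigma$ of a non-trivial subgroup $T\leq\R$ is multiplication by a positive number.

{\bf Proof.} Fix $s>0$ in $T$, and let $t\in T$. For integers $p$ and $q\geq 1$, we have $ps<qt$ if and only if $p\sigma(s)<q\sigma(t)$. Hence $t/s=\sigma(t)/\sigma(s)$. $\square$

{\bf Lemma 1.3.} If $g\in\Homeo(I)$ and $g(x)>x$ for all $x\in[u,v]$, then $g^m(u)>v$ for all large $m$.

{\bf Proof.} The sequence $g^m(u)$ increases to a fixed point of $g$, and this point cannot lie in $[u,v]$. $\square$

\vspace{1cm}

\begin{center} {\bf 2. Elements with many fixed points} \end{center}

The following construction imitates the familiar way of building a polynomial with $n$ positive roots from the monomials $1,x,\dots,x^n$. At each step one subtracts a large multiple of the current polynomial from the next monomial. This reverses the signs already obtained and adds one more far to the right.

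{\bf Proposition 2.1.} If $\Gamma$ contains positive elements $f_0\ll f_1\ll\dots\ll f_n$, then some non-identity element of $\Gamma$ has at least $n$ fixed points in $(0,1)$.

{\bf Proof.} Put $f=f_n$, and choose $x_0\in(0,1)$ such that
\begin{equation}\label{ruler}
x<f_k(x)\leq f(x)\qquad\text{for all } x\in[x_0,1) \text{ and } 0\leq k\leq n.
\end{equation}
For $k=0,\dots,n$ we construct $w_k\in\Gamma$ with $e<w_k\leq f_k$, and points $x_0<\dots<x_k<1$, such that
\begin{equation}\label{signs}
(-1)^{k-i}\bigl(w_k(x)-x\bigr)>0\qquad\text{for all } x\in[x_i,f^{n-k}(x_i)] \text{ and } 0\leq i\leq k.
\end{equation}

Start with $w_0=f_0$. Suppose that $w_k$ and $x_0,\dots,x_k$ have been constructed for some $k<n$. By \eqref{signs} and Lemma 1.3, there is $m\geq 1$ such that $w_k^m(x_i)>f^{n-k}(x_i)$ for every $i\leq k$ with $k-i$ even. Set
$$w_{k+1}=w_k^{-m}f_{k+1}.$$
Since $e<w_k^m\leq f_k^m<f_{k+1}$, we have $e<w_{k+1}<f_{k+1}$.

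Let $i\leq k$ and $x\in[x_i,f^{n-k-1}(x_i)]$. If $k-i$ is even, then by \eqref{ruler}
$$f_{k+1}(x)\leq f(x)\leq f^{n-k}(x_i)<w_k^m(x_i)\leq w_k^m(x),$$
so $w_{k+1}(x)<x$. If $k-i$ is odd, then $w_k(x)<x$ by \eqref{signs}, and hence
$$w_k^m(x)<x<f_{k+1}(x),$$
so $w_{k+1}(x)>x$. Finally, as $w_{k+1}$ is positive, we can choose $x_{k+1}\in(x_k,1)$ such that $w_{k+1}(x)>x$ on $[x_{k+1},1)$. This establishes \eqref{signs} for $k+1$.

For $k=n$, condition \eqref{signs} says that $w_n(x)-x$ takes alternating signs at $x_0<\dots<x_n$. Thus $w_n\neq e$ has a fixed point in each of the $n$ intervals $(x_i,x_{i+1})$. $\square$

\vspace{1cm}

\begin{center} {\bf 3. Proof of the Main Theorem} \end{center}

{\bf Proof of Theorem 0.1.} We may assume that $\Gamma\neq\{e\}$. By Proposition 2.1, a chain for $\ll$ has at most $N+1$ terms. Hence there is a positive $a\in\Gamma$ such that no positive element is infinitesimal with respect to $a$. In other words,
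\begin{equation}\label{bottom}
\text{for every positive } g\in\Gamma \text{ there is } k\geq 1 \text{ with } a\leq g^k.
\end{equation}
Consider the subgroup
$$A=\{g\in\Gamma \ : \ a^{-m}<g<a^m \text{ for some } m\geq 1\}.$$
By \eqref{bottom}, $A$ is Archimedean. It is also normal. Indeed, for $\gamma\in\Gamma$, applying \eqref{bottom} to $\gamma^{-1}a\gamma$ gives $\gamma a\gamma^{-1}\leq a^k$ for some $k\geq 1$, so $a^{-m}<g<a^m$ implies $a^{-km}<\gamma g\gamma^{-1}<a^{km}$.

Theorem 1.1 provides an order-preserving embedding $\tau:A\to\R$; in particular, $A$ is Abelian. Conjugation preserves the order, so by Lemma 1.2 there is a homomorphism $\lambda:\Gamma\to(\R_{>0},\times)$ with
$$\tau(\gamma g\gamma^{-1})=\lambda(\gamma)\,\tau(g)\qquad\text{for all }\gamma\in\Gamma,\ g\in A.$$

We claim that $\ker\lambda\leq A$. It suffices to consider a positive $\gamma\in\ker\lambda$. Such an element commutes with $a$. Choose $x<1$ such that $a(y)>y$ for all $y\in[x,1)$. By Lemma 1.3, $a^j(x)\to 1$ as $j\to\infty$, so $\gamma(x)<a^m(x)$ for some $m\geq 1$. Applying $a^j$, we get
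$$\gamma(a^j(x))<a^m(a^j(x))\qquad\text{for all } j\geq 0.$$
The points $a^j(x)$ tend to $1$ and the order on $\Gamma$ is total, so $\gamma<a^m$. Thus $\gamma\in A$, as claimed.

It follows that $[\Gamma,\Gamma]\leq\ker\lambda\leq A$ is Abelian. $\square$

\bigskip

{\bf Proof of Theorem 0.2.} We keep $a$, $A$, $\tau$ and $\lambda$ from the previous proof. A group of increasing maps that preserves a finite set fixes it pointwise. Suppose that some $g\in A\setminus\{e\}$ has a fixed point in $(0,1)$. The Abelian group $A$ preserves $\Fix(g)$, so the common fixed points of $A$ in $(0,1)$ form a non-empty finite set. As $A$ is normal, this set is preserved by $\Gamma$, hence fixed pointwise, contrary to the hypothesis. So $A$ acts freely on $(0,1)$. Consequently, for $g,h\in A$ and any $x\in(0,1)$, we have $g(x)<h(x)$ if and only if $\tau(g)<\tau(h)$.

If $\tau(A)$ is cyclic, then $\lambda$ is trivial. Thus $\Gamma=A$ is generated by one homeomorphism without fixed points in $(0,1)$, and such a map is conjugate to a translation of $\R$.

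Otherwise $\tau(A)$ is dense in $\R$. Fix $z\in(0,1)$ and define
$$\theta(x)=\sup\{\tau(g) \ : \ g\in A,\ g(z)\leq x\}.$$
This is finite, since $a^j(z)\to 1$ and $a^{-j}(z)\to 0$. The function $\theta$ is non-decreasing, $\theta(z)=0$, and $\theta(g(x))=\theta(x)+\tau(g)$ for $g\in A$. Being monotone with dense image, $\theta$ is continuous and onto. For $\gamma\in\Gamma$ and $g\in A$, writing $\gamma g=(\gamma g\gamma^{-1})\gamma$ gives
$$\theta(\gamma g(z))=\lambda(\gamma)\tau(g)+\theta(\gamma(z)).$$
If $g,h\in A$ and $\tau(g)<\theta(x)<\tau(h)$, then $g(z)<x<h(z)$, and therefore
$$\lambda(\gamma)\tau(g)\leq\theta(\gamma(x))-\theta(\gamma(z))\leq\lambda(\gamma)\tau(h).$$
By density, $\theta\circ\gamma=\rho(\gamma)\circ\theta$, where $\rho(\gamma)(t)=\lambda(\gamma)t+\theta(\gamma(z))$. Since $\theta$ is onto, $\rho$ is a homomorphism. If $\rho(\gamma)$ is the identity, then $\gamma\in\ker\lambda\leq A$ and $\tau(\gamma)=\theta(\gamma(z))=0$, so $\gamma=e$. $\square$

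\vspace{1cm}

{\bf References}

[A1] A. Akhmedov, A weak Zassenhaus lemma for discrete subgroups of Diff(I). {\em Algebr. Geom. Topol.} {\bf 14} (2014), 539--550.

[A2] A. Akhmedov, Extension of H\"older's theorem in $\Diff^{1+\epsilon}(I)$. {\em Ergodic Theory Dynam. Systems} {\bf 36} (2016), no.~5, 1343--1353. arXiv:1308.0250.

[A3] A. Akhmedov, On groups of homeomorphisms of the interval with finitely many fixed points. Preprint, arXiv:1503.03850.

[A4] A. Akhmedov, On groups of diffeomorphisms of the interval with finitely many fixed points. Preprint, arXiv:1503.03852.

[B] T. Barbot, Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles. {\em Ergodic Theory Dynam. Systems} {\bf 15} (1995), no.~2, 247--270.

[C] J. Carnevale, Groups acting on the line with at most 2 fixed points: an extension of Solodov's theorem. {\em C. R. Math. Acad. Sci. Paris} {\bf 363} (2025), 951--958.

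[FF] B. Farb, J. Franks, Groups of homeomorphisms of one-manifolds II: Extensions of H\"older's theorem. {\em Trans. Amer. Math. Soc.} {\bf 355} (2003), no.~11, 4385--4396.

[H] O. H\"older, Die Axiome der Quantit\"at und die Lehre vom Mass. {\em Ber. Verh. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Cl.} {\bf 53} (1901), 1--64.

[K] N. Kova\v{c}evi\'c, M\"obius-like groups of homeomorphisms of the circle. {\em Trans. Amer. Math. Soc.} {\bf 351} (1999), no.~12, 4791--4822.

[N1] A. Navas, {\em Groups of Circle Diffeomorphisms.} Chicago Lectures in Mathematics, 2011.

[N2] A. Navas, Growth of groups and diffeomorphisms of the interval. {\em Geom. Funct. Anal.} {\bf 18} (2008), no.~3, 988--1028.

[N3] A. Navas, Groups, orders, and laws. {\em Groups Geom. Dyn.} {\bf 8} (2014), 863--882.

[P] J. F. Plante, Solvable groups acting on the line. {\em Trans. Amer. Math. Soc.} {\bf 278} (1983), 401--414.

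\end{document}
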